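\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\n}{^{(n)}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\rP}{\mathrm P}
\newcommand{\rE}{\mathrm E}
\newcommand{\oP}{o_{\mathrm P}}
\newcommand{\eps}{\varepsilon}

\title{Exact and adaptive tests for symmetry\\ against local Edgeworth alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tests for symmetry of Cassart, Hallin and Paindaveine are optimal at one log-concave density, chosen in advance, and their validity is asymptotic. We construct a single test of symmetry about an unspecified centre that (i) has level $\alpha$ for every sample size under every symmetric distribution, (ii) asymptotically attains the Neyman--Pearson bound against Edgeworth alternatives at every density with finite information for skewness, and (iii) is consistent against every asymmetric distribution. A signed-rank version is strictly distribution-free, although the centre is unknown, and has the same local power. We also characterize the densities at which the Edgeworth family is locally asymptotically normal, and show that no test is optimal at all of them: finite information cannot be replaced by a weaker moment condition on the score.
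\end{abstract}

\section{Introduction}

\subsection{Testing for symmetry: validity and optimality}

Let $X_1,\dots,X_n$ be i.i.d. We wish to test the hypothesis that $X_1-\theta$ and $\theta-X_1$ have the same distribution for some unspecified $\theta$. Cassart, Hallin and Paindaveine \cite{CHP11} gave this problem a notion of optimality. They attach to a symmetric density $f$ the skewed densities
\[
f(z)-\xi\dot f(z)\bigl(z^2-\kappa(f)\bigr),
\]
suitably modified in the tails, where $\kappa(f)$ makes the scores for skewness $\xi$ and for location orthogonal. For Gaussian $f$, this is a first-order Edgeworth expansion. They prove uniform local asymptotic normality (ULAN) when $f$ is log-concave, has finite information and satisfies a tail condition. They then construct, for a reference density $f_1$, a test that is locally asymptotically most powerful at $f_1$ and asymptotically valid over a class of log-concave densities.

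These tests have two limitations. First, power is lost when the reference density is wrong. According to \cite{CHP11}, the Gaussian test has efficiency $0.7$ at the Laplace density, and the Laplace test has efficiency $1/1.76$ at the Gaussian one. Second, the level is controlled only in the limit, and only over part of the null hypothesis.

The closest subsequent work is \cite{CHP15}, which gives signed-rank versions of these tests. They are again optimal at a reference density and, for unspecified $\theta$, only asymptotically distribution-free. For other skewing mechanisms, tests that are optimal irrespective of the density are available when the centre is specified \cite{LP09,BGHL21}. For an unspecified centre, the usual result is asymptotic validity together with optimality at a reference density; see \cite{CHP08} on the line, \cite{BGHL21} for elliptical symmetry, and \cite{ALPV21,ALL25,LL26} on the circle and the torus. The data-driven tests of \cite{IJ14} also have an asymptotic level. Conservative finite-sample tests can be obtained from Kolmogorov-type bands \cite{B69,DFA77}, but these are not designed to reach a parametric power bound.

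We remove both limitations at once. Write $\gamma(f)$ for the information for skewness. Our results are as follows.
\begin{enumerate}
\item[(i)] One test has level $\alpha$ for every $n$ under every symmetric distribution, and is asymptotically as powerful as the Neyman--Pearson test that knows $f$, location, scale and $\xi$. This holds at \emph{every} $f$ with $\gamma(f)<\infty$, uniformly over compact sets of such densities and over a fixed interval of values of $\xi$. The test is consistent against all asymmetric distributions (Proposition~\ref{main}).
\item[(ii)] A second statistic has the same null distribution under all continuous symmetric distributions, whatever their centre. It yields a test of size exactly $\alpha$ that is locally asymptotically most powerful at every $f$ with $\gamma(f)<\infty$ (Proposition~\ref{rank}).
\item[(iii)] The condition $\gamma(f)<\infty$ is necessary and sufficient for local asymptotic normality (LAN) in $\xi$ at rate $n^{-1/2}$. LAN at some rate holds if and only if the score is in the domain of attraction of the normal law (Proposition~\ref{lan}). Over this larger class, adaptation is impossible: every sequence of tests has trivial local power at some density (Proposition~\ref{nogo}).
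\end{enumerate}

Several ingredients are classical. Adaptation in symmetric location models goes back to \cite{H62,B74,S75}, and a general theory of asymptotically valid adaptive tests is in \cite{CHS96}. Choosing scores from invariants of the sample, so as to preserve the exact level, is the principle of adaptive distribution-free tests \cite{H74}. Estimating a score by penalized least squares after an integration by parts is due to Cox \cite{C85}; see also \cite{Hy05}. Maximizing a $p$-value over a confidence set is the method of Berger and Boos \cite{BB94}. Sign changes of statistics computed on separate groups are used in \cite{CRS17}, and the symmetry of translation-invariant odd statistics underlies the triples test \cite{RFPW80}. Our negative result is in the spirit of \cite{RB90}.

What makes exactness and efficiency compatible here is an estimated score that depends only on the distances $|X_i-t|$ to a trial centre $t$, and is constrained to be empirically orthogonal to location. The first property gives an exact $p$-value at the true centre. The second makes that $p$-value asymptotically constant over a confidence set for the centre.

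\subsection{Outline of the paper}

Section~\ref{s2} defines the Edgeworth families without shape restrictions and determines when they are LAN. The tests are constructed in Section~\ref{s3}, and the impossibility result is given in Section~\ref{s4}. Section~\ref{s5} concludes. Proofs are collected in the Appendix.

Throughout, $\alpha\in(0,1)$, $\Phi$ is the standard normal distribution function, $z_\alpha:=\Phi^{-1}(1-\alpha)$ and $Q[h]:=\int h\,dQ$.

\section{Locally asymptotically normal families of asymmetric distributions}\label{s2}

\subsection{Edgeworth families without log-concavity}

Let $\F$ be the class of even, locally absolutely continuous probability densities on $\R$. For $f\in\F$, put $\phi_f:=-\dot f/f$ on $\{f>0\}$ and $\phi_f:=0$ elsewhere. Then $\phi_f$ may be taken odd, and $\phi_ff=-\dot f$ almost everywhere. Define
\[
\I(f):=\int\phi_f^2f,\qquad \J(f):=\int z^2\phi_f^2f,\qquad \K(f):=\int z^4\phi_f^2f,
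\]
and
\[
\gamma(f):=\inf_{k\in\R}\int(z^2-k)^2\phi_f^2f,\qquad \F_*:=\{f\in\F:\gamma(f)<\infty\}.
\]
If $\I(f)+\J(f)<\infty$, let $\kappa(f):=\J(f)/\I(f)$. In this case $\gamma(f)=\K(f)-\J^2(f)/\I(f)$, as in \cite{CHP11}. Any other $f\in\F_*$ has $\I(f)=\infty$. The integral defining $\gamma(f)$ is then finite for exactly one $k$, which we call $\kappa(f)$. Thus $\kappa(f)$ is defined on
\[
\F_{\rm E}:=\F_*\cup\{f\in\F:\I(f)+\J(f)<\infty\}.
\]
For $f\in\F_{\rm E}$, the \emph{score for skewness} is the odd function
\[
\psi_f(z):=\phi_f(z)\bigl(z^2-\kappa(f)\bigr),
\]
and $\gamma(f)=\int\psi_f^2f\in(0,\infty]$. With $\cl(u):=\max(-1,\min(u,1))$, the \emph{Edgeworth family} of $f$ consists of the probability densities
\begin{equation}\label{model}
f_\xi(z):=f(z)\bigl\{1+\cl(\xi\psi_f(z))\bigr\},\qquad\xi\in\R.
\end{equation}
We write $\rP\n_{\theta,\sigma,\xi;f}$ and $\rE\n_{\theta,\sigma,\xi;f}$ for probability and expectation when the variables $Z_i:=(X_i-\theta)/\sigma$ are i.i.d.\ with density $f_\xi$.

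The densities considered in \cite{CHP11} belong to $\F_*$. For them, $\psi_f$ is bounded on $[0,\sqrt{\kappa(f)}]$ and nondecreasing on the rest of the positive part of the support. For small $\xi>0$, the density \eqref{model} therefore equals $f-\xi\dot f(z^2-\kappa(f))$ on a central interval, $2f$ to its right and $0$ to its left. This is the family of \cite{CHP11}.

We need not standardize $f$. Indeed, $f^s(z):=sf(sz)$ satisfies
\begin{equation}\label{scale}
\psi_{f^s}(z)=s^{-1}\psi_f(sz),\qquad (f_\xi)^s=(f^s)_{s\xi},\qquad\gamma(f^s)=s^{-2}\gamma(f),
\end{equation}
so that rescaling only reparametrizes the family, and leaves $\xi\sqrt{\gamma(f)}$ unchanged.

\subsection{Local asymptotic normality}

Say that the family of $f$ is \emph{LAN at rate} $\delta_n>0$ if, under $\rP\n_{0,1,0;f}$, there are asymptotically standard normal variables $\Delta\n$ such that, for all $\tau\in\R$,
\[
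\Lambda\n(\tau):=\log\frac{d\rP\n_{0,1,\tau\delta_n;f}}{d\rP\n_{0,1,0;f}}=\tau\Delta\n-\frac{\tau^2}2+\oP(1).
\]
Let $U_f(x):=\int_{\{|\psi_f|\le x\}}\psi_f^2f$.

\begin{Prop}\label{lan}
Let $f\in\F_{\rm E}$.
\begin{enumerate}
\item[(i)] The family of $f$ is LAN at some rate if and only if
\begin{equation}\label{levy}
x^2\int_{\{|\psi_f|>x\}}f=o\bigl(U_f(x)\bigr)\qquad\text{as }x\to\infty.
\end{equation}
Every such rate satisfies $\delta_n\to0$ and $n\delta_n^2U_f(1/\delta_n)\to1$. In particular, LAN holds at a rate of order $n^{-1/2}$ if and only if $f\in\F_*$. One can then take $\delta_n=(n\gamma(f))^{-1/2}$ and
\[
\Delta\n=\Delta\n_f:=(n\gamma(f))^{-1/2}\sum_{i=1}^n\psi_f(Z_i).
\]
\item[(ii)] If $\I(f)+\K(f)<\infty$, the family is ULAN in $(\theta,\sigma,\xi)$ at $\xi=0$. That is, if $\vartheta_n=(\theta_n,\sigma_n,0)'\to(\theta,\sigma,0)'$ with $\sigma>0$, and $\boldsymbol\tau_n\in\R^3$ is bounded, then under $\rP\n_{\vartheta_n;f}$
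\[
\log\frac{d\rP\n_{\vartheta_n+n^{-1/2}\boldsymbol\tau_n;f}}{d\rP\n_{\vartheta_n;f}}
=\boldsymbol\tau_n'\boldsymbol\Delta\n-\frac12\boldsymbol\tau_n'\boldsymbol\Gamma\boldsymbol\tau_n+\oP(1),
\]
and $\boldsymbol\Delta\n$ is asymptotically $\mathcal N(0,\boldsymbol\Gamma)$. Here $Z_i=(X_i-\theta_n)/\sigma_n$,
\[
\boldsymbol\Delta\n:=\frac1{\sqrt n}\sum_{i=1}^n
\begin{pmatrix}\phi_f(Z_i)/\sigma_n\\ (Z_i\phi_f(Z_i)-1)/\sigma_n\\ \psi_f(Z_i)\end{pmatrix},
\qquad
\boldsymbol\Gamma:=\operatorname{diag}\Bigl(\frac{\I(f)}{\sigma^2},\frac{\J(f)-1}{\sigma^2},\gamma(f)\Bigr).
\]
\end{enumerate}
\end{Prop}

Part (ii) is Proposition 2.1 of \cite{CHP11} without log-concavity and without the tail condition. The remaining assumption says only that $\boldsymbol\Gamma$ is finite.

Densities in $\F_*$ may be multimodal, may vanish at their centre, and may have infinite information for location. For instance, $f(z)=\frac34(1-z^2)_+$ has $\I(f)=\infty$, $\kappa(f)=1$ and $\gamma(f)=4/5$. For the Student density with $\nu$ degrees of freedom, $\psi_f(z)\sim(\nu+1)z$ at infinity. Its family is thus LAN at a rate of order $n^{-1/2}$ if $\nu>2$, at a rate of order $(n\log n)^{-1/2}$ if $\nu=2$, and at no rate if $\nu<2$.

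\section{Exact and asymptotically optimal tests}\label{s3}

\subsection{A data-driven score}

Let $f\in\F_*$, and let $h$ be smooth and rapidly decreasing with $\int h'f=0$. Integration by parts gives
\begin{equation}\label{ibp}
\int h\psi_ff=\int\bigl((z^2-\kappa(f))h\bigr)'f=\int(z^2h)'f.
\end{equation}
Among such $h$, minimizing $\int(h-\psi_f)^2f$ amounts to minimizing $\int\{h^2-2(z^2h)'\}f$. This criterion involves neither $\dot f$ nor $\kappa(f)$.

We minimize it over the odd functions $h_a:=\langle a,v(\cdot)\rangle$, $a\in\ell^2$, where
\[
v(z):=\Bigl(\frac{z^{2j-1}e^{-z^2}}{\sqrt{(2j-1)!}}\Bigr)_{j\ge1}.
\]
The function $e^{z^2}v(z)$ is entire, with norm at most $e^{|z|^2/2}$. By Cauchy's estimates, $v$ and all its derivatives are rapidly decreasing on $\R$ in the norm of $\ell^2$.

For a probability measure $Q$ and $\lambda\in(0,1]$, let $a(Q,\lambda)$ minimize
\begin{equation}\label{crit}
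Q\bigl[h_a^2-2(z^2h_a)'\bigr]+\lambda\|a\|^2\qquad\text{subject to}\qquad Q[h_a']=0,
\end{equation}
and write $h_{Q,\lambda}:=h_{a(Q,\lambda)}$. Explicitly, put
\[
A_Q:=Q[v\otimes v],\qquad b_Q:=Q[(z^2v)'],\qquad d_Q:=Q[v'],
\]
and let $\Pi_Q$ be the orthogonal projection onto $d_Q^\perp$. Then
\begin{equation}\label{explicit}
a(Q,\lambda)=(\Pi_QA_Q\Pi_Q+\lambda\,\mathrm{Id})^{-1}\Pi_Qb_Q.
\end{equation}
All the integrands in \eqref{crit} are even. Hence $h_{Q,\lambda}$ depends on $Q$ only through the distribution of $|z|$.

\subsection{Sign-change tests}

\subsubsection{Specified location}

Let $n\ge2$, $\lambda_n:=n^{-1/10}$ and $\rho(z):=z^2/(1+z^2)$. Given a trial centre $t$, let $\hat s=\hat s(t)>0$ solve
\[
\frac1n\sum_{i=1}^n\rho\Bigl(\frac{X_i-t}{\hat s}\Bigr)=\frac12.
\]
A unique solution exists if more than half of the $X_i$ differ from $t$. In that case, let $\hat Q$ be the empirical distribution of the residuals $(X_i-t)/\hat s$, and put
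\[
w_i(t):=h_{\hat Q,\lambda_n}\bigl((X_i-t)/\hat s\bigr).
\]
Otherwise, put $w_i(t):=0$. With the convention $0/0=0$, define
\begin{equation}\label{Tp}
T\n(t):=\frac{\sum_iw_i(t)}{(\sum_iw_i^2(t))^{1/2}},\qquad
p\n(t):=2^{-n}\#\Bigl\{u\in\{-1,1\}^n:\sum_iu_iw_i(t)\ge\sum_iw_i(t)\Bigr\}.
\end{equation}

Changing the signs of some of the $X_i-t$ leaves $\hat s$ and $h_{\hat Q,\lambda_n}$ unchanged, and changes the signs of the corresponding $w_i(t)$. Under any distribution symmetric about $\theta$, the law of $(w_i(\theta))_i$ is therefore invariant under sign changes. On each orbit of that group, at most a fraction $x$ of the sign vectors yields a $p$-value at most $x$. Thus
\begin{equation}\label{exact}
\rP\bigl(p\n(\theta)\le x\bigr)\le x,\qquad x\ge0.
\end{equation}

\subsubsection{Unspecified location}

Write $Q^t$ for the image of $Q$ under $x\mapsto2t-x$, $\Pn$ for the empirical distribution of the sample, and $\|\cdot\|_K$ for the Kolmogorov distance. Let $\eps_n:=(\log n/n)^{1/2}$, and define
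\begin{equation}\label{pbar}
\Theta\n:=\{t\in\R:\|\Pn-\Pn^t\|_K\le2\eps_n\},\qquad
\bar p\n:=\frac2{n^2}+\sup_{t\in\Theta\n}p\n(t),
\end{equation}
with $\sup\emptyset:=0$. Our test is
\[
\varphi_*\n:=I[\bar p\n\le\alpha].
\]
It is nonrandomized, and invariant under permutations and increasing affine transformations of the observations. Its acceptance region is the projection of a Borel set, hence universally measurable.

We compare it with the power envelope $\beta\n(\xi,f)$. This is the largest power against $\rP\n_{\theta,\sigma,\xi;f}$ of a test that has level $\alpha$ under the single distribution $\rP\n_{\theta,\sigma,0;f}$. It does not depend on $(\theta,\sigma)$.

Equip $\F_*$ with the metric topology in which $f_k\to f$ means that $\sqrt{f_k}\to\sqrt f$ and $\psi_{f_k}\sqrt{f_k}\to\psi_f\sqrt f$ in $L^2(\R)$. The following is our main result.

\begin{Prop}\label{main}
\leavevmode
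\begin{enumerate}
\item[(i)] For every $n\ge2$ and every distribution that is symmetric about some point, $\varphi_*\n$ rejects with probability at most $\alpha$.
\item[(ii)] Let $\Cc\subset\F_*$ be compact; in particular, $\Cc$ may be any single density with $\gamma(f)<\infty$. There is $\xi_0>0$ such that, as $n\to\infty$,
\[
\rE\n_{\theta,\sigma,\xi;f}[\varphi_*\n]=\beta\n(\xi,f)+o(1)=\Phi\bigl(\xi\sqrt{n\gamma(f)}-z_\alpha\bigr)+o(1),
\]
uniformly in $f\in\Cc$, $\theta\in\R$, $\sigma>0$ and $\xi\in[0,\xi_0]$.
\item[(iii)] Under every distribution that is symmetric about no point, $\varphi_*\n=1$ for all large $n$, almost surely.
\end{enumerate}
\end{Prop}

Part (i) requires no density and no moment. Taking $\xi=n^{-1/2}\tau$ in (ii) shows that $\varphi_*\n$ is locally asymptotically most powerful at every $f\in\F_*$, whether or not $\theta$ is specified. It thus matches each test of \cite{CHP11,CHP15} at that test's reference density, and is locally at least as powerful at any other $f\in\F_*$ where that test is valid.

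\subsection{A strictly distribution-free signed-rank test}

The null rejection probability of $\varphi_*\n$ may depend on the underlying distribution. We now remove this dependence. The signs of individual residuals are not distribution-free when the centre is estimated, but the sign of a translation-invariant odd statistic of a block of observations is.

Let $n\ge9$ and $m:=\lfloor\sqrt n\rfloor$. Divide the first $m^2$ observations into $m$ consecutive blocks of size $m$. For block $j$, define the following.
\begin{itemize}
\item $\hat\theta_j$ is the Hodges--Lehmann estimator, that is, the median of the $m^2$ pairwise averages within the block, with the usual midpoint convention.
\item $Y_j:=T^{(m)}(\hat\theta_j)$ is the statistic \eqref{Tp} computed from that block alone.
\item $V_j$ is the difference between the first two observations of the block. It serves only to break ties.
\end{itemize}
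Order $\R^2$ lexicographically. Let $s_j\in\{-1,1\}$ be such that $s_j(Y_j,V_j)>(0,0)$, and let $R_j$ be the rank of $s_j(Y_j,V_j)$ among these $m$ pairs. With the van der Waerden scores $q_r:=\Phi^{-1}\bigl(\frac{m+1+r}{2(m+1)}\bigr)$, put
\[
W\n:=\Bigl(\sum_{r=1}^mq_r^2\Bigr)^{-1/2}\sum_{j=1}^ms_jq_{R_j}.
\]

\begin{Prop}\label{rank}
\leavevmode
\begin{enumerate}
\item[(i)] Under every continuous distribution that is symmetric about some point, $W\n$ is almost surely well defined and is distributed as $(\sum_rq_r^2)^{-1/2}\sum_ru_rq_r$, where $u_1,\dots,u_m$ are independent uniform signs.
\item[(ii)] For every $f\in\F_*$, $W\n-\Delta_f\n\to0$ in quadratic mean under $\rP\n_{\theta,\sigma,0;f}$.
\item[(iii)] The test rejecting for large $W\n$, randomized at the critical value, has size exactly $\alpha$ under all the distributions in (i). For every $f\in\F_*$ and $\tau>0$, its power under $\rP\n_{\theta,\sigma,n^{-1/2}\tau;f}$ tends to the optimal value $\Phi(\tau\sqrt{\gamma(f)}-z_\alpha)$.
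\end{enumerate}
\end{Prop}

Unlike $\varphi_*\n$, this test depends on the order of the observations. By (ii), that dependence vanishes asymptotically at every $f\in\F_*$.

\section{The limits of adaptation}\label{s4}

Two improvements of Proposition~\ref{main} suggest themselves. One would like optimality at every density whose family is LAN, and uniformity in $f$ without a compactness assumption. Both are impossible, even for specified location and scale, and even for unimodal densities that are almost Gaussian.

Let $g$ be the standard normal density. For $\eta\in(0,1]$, let $\mathcal G_\eta$ be the class of unimodal $f\in\F$ with $\I(f)+\J(f)<\infty$ and $e^{-\eta}g\le f\le e^\eta g$.

\begin{Prop}\label{nogo}
Let $\eta\in(0,1]$.
\begin{enumerate}
\item[(i)] Let $G:[0,\infty)\to[0,\infty)$ be nondecreasing, with $G(x)=o(x^2)$ as $x\to\infty$. For every sequence of tests $\varphi\n$, there is $f\in\mathcal G_\eta$ such that $\int G(|\psi_f|)f<\infty$, the family of $f$ is LAN at some rate $\delta_n$, and
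\[
\rE\n_{0,1,\tau\delta_n;f}[\varphi\n]-\rE\n_{0,1,0;f}[\varphi\n]\longrightarrow0\qquad\text{for all }\tau\in\R.
\]
\item[(ii)] For every $n$, every test $\varphi$ based on $n$ observations and every $\tau\in\R$,
\[
\inf_{f\in\mathcal G_\eta\cap\F_*}\Bigl|\rE\n_{0,1,\tau/\sqrt{n\gamma(f)};f}[\varphi]-\rE\n_{0,1,0;f}[\varphi]\Bigr|=0.
\]
\end{enumerate}
\end{Prop}

In (i), a level-$\alpha$ test designed for that particular $f$ has limiting power $\Phi(\tau-z_\alpha)$ for $\tau>0$, while the power of the given tests is asymptotically equal to their size. Thus adaptation is possible over all densities with a square-integrable score, and fails under every moment condition of smaller order.

\section{Conclusions and perspectives}\label{s5}

Against Edgeworth alternatives with finite information, neither ignorance of the density, location and scale nor the requirement of finite-sample validity costs any asymptotic power. Table~\ref{tab} summarizes the results for unspecified location.

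\begin{table}[ht]
\centering
\caption{Tests for symmetry about an unspecified centre}\label{tab}
\smallskip
\begin{tabular}{lll}
\hline
Test & Validity & Optimality\\
\hline
Parametric \cite{CHP11} & asymptotic, under regularity conditions & at a reference density\\
Signed-rank \cite{CHP15} & asymptotic, under regularity conditions & at a reference density\\
$\varphi_*\n$ & size $\le\alpha$, all symmetric laws & at every $f\in\F_*$\\
$W\n$ & size $=\alpha$, all continuous symmetric laws & at every $f\in\F_*$\\
\hline
\end{tabular}
\end{table}

The tuning constants were chosen to simplify the proofs. We have not studied power in small samples, where the supremum in \eqref{pbar} may make $\varphi_*\n$ quite conservative. Proposition~\ref{nogo} does not rule out adding particular densities, such as Student's with two degrees of freedom, to the class $\F_*$. We have also left aside optimality in the families that are not LAN, although both tests remain valid there.

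\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{lan}}

\begin{Lem}\label{array}
For each $n$, let $Y_{n1},\dots,Y_{nn}$ be i.i.d.\ and symmetric. Assume that $n\rP(|Y_{n1}|>\epsilon)\to0$ for all $\epsilon>0$, and that $n\rE[Y_{n1}^2I[|Y_{n1}|\le1]]\to1$. Then $\sum_iY_{ni}$ is asymptotically standard normal and, for bounded $\tau_n$,
\[
\sum_i\log\{1+\cl(\tau_nY_{ni})\}=\tau_n\sum_iY_{ni}-\tau_n^2/2+\oP(1).
\]
\end{Lem}

\begin{proof}
We have $\max_i|Y_{ni}|=\oP(1)$, so we may replace $Y_{ni}$ by $Y_{ni}I[|Y_{ni}|\le1]$. These variables are centred and satisfy Lindeberg's condition. Their sum is therefore asymptotically standard normal, and the sum of their squares tends to one in probability. Now use $\log(1+y)=y-y^2/2+O(|y|^3)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lan}]
(i) Write $\psi_i:=\psi_f(Z_i)$. Condition \eqref{levy} is equivalent to slow variation of $U_f$, and it implies the existence of $\delta_n\to0$ with $n\delta_n^2U_f(1/\delta_n)\to1$ \cite[Sections VIII.9 and XVII.5]{F71}. Then
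\[
n\rP(\delta_n|\psi_1|>\epsilon)=o\bigl(n\delta_n^2U_f(\epsilon/\delta_n)\bigr)=o(1),
\]
and Lemma~\ref{array} gives LAN with $\Delta\n=\delta_n\sum_i\psi_i$. If $\gamma(f)<\infty$, then \eqref{levy} holds and we can take $\delta_n=(n\gamma(f))^{-1/2}$.

Conversely, assume LAN at rate $\delta_n$. Since $\Lambda\n(\tau)=-\infty$ as soon as $\tau\delta_n\psi_i\le-1$ for some $i$, we must have
\begin{equation}\label{neg}
n\rP(\delta_n|\psi_1|>\epsilon)\to0\qquad\text{for all }\epsilon>0.
\end{equation}
Hence $\delta_n\to0$ and $\max_i\delta_n|\psi_i|=\oP(1)$. With probability tending to one, $\Lambda\n(1)+\Lambda\n(-1)=\sum_i\log(1-\delta_n^2\psi_i^2)$. The left-hand side tends to $-1$ in probability, so
\[
\delta_n^2\sum_{i=1}^n\psi_i^2=1+\oP(1).
\]
Comparing this relation at $n$ and $n+1$ gives $\delta_{n+1}/\delta_n\to1$.

The sum $\sum_i\delta_n^2\psi_i^2I[\delta_n|\psi_i|\le1]$ also tends to one in probability. Its mean is $u_n:=n\delta_n^2U_f(1/\delta_n)$, and its variance is at most $u_n$. By Chebyshev's inequality, $u_n$ is bounded. The sum is then bounded in $L^2$, and so $u_n\to1$. Finally, for large $x$, let $n$ be the largest integer with $1/\delta_n\le x$. Then $x<1/\delta_{n+1}$, and by \eqref{neg}
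\[
\frac{x^2\rP(|\psi_1|>x)}{U_f(x)}\le\frac{\delta_n^2}{\delta_{n+1}^2}\,\frac{n\rP(\delta_n|\psi_1|>1)}{u_n}\longrightarrow0\qquad\text{as }x\to\infty.
\]
The assertion about the rate $n^{-1/2}$ follows, since $U_f(x)\to\gamma(f)$.

(ii) Let $y:=\sqrt f$. Differentiating $\sqrt{f+\epsilon}$ and letting $\epsilon\to0$ shows that $y$ has weak derivative $y'=-\phi_fy/2$. Both $y'$ and $zy'$ are in $L^2(\R)$. The operators $L_{t,s}h:=s^{-1/2}h((\cdot-t)/s)$ on $L^2(\R)$ are unitary and strongly continuous in $(t,s)$. Differentiating translations and dilations, we get, in $L^2(\R)$,
\[
L_{t,s}y=y-ty'-(s-1)(y/2+zy')+o(|t|+|s-1|).
\]
Since $|\sqrt{1+\cl(u)}-1|\le|u|$, dominated convergence gives $\sqrt{f_\xi}=y+\xi\psi_fy/2+o(|\xi|)$ in $L^2(\R)$. Applying $L_{t,s}$, we obtain
\[
L_{t,s}\sqrt{f_\xi}=y+\tfrac12\bigl\{t\phi_f+(s-1)(z\phi_f-1)+\xi\psi_f\bigr\}y+o(|t|+|s-1|+|\xi|).
\]
This is differentiability in quadratic mean at $(0,1,0)$. It implies the LAN expansion at that point along convergent, and hence along bounded, sequences of local parameters \cite[Theorem 7.2]{vdV98}. The information matrix is diagonal by parity and because $\int\phi_f\psi_ff=\J(f)-\kappa(f)\I(f)=0$. The transformation $X_i\mapsto(X_i-\theta_n)/\sigma_n$ reduces the statement at $\vartheta_n$ to the one at $(0,1,0)$, with the first two local parameters divided by $\sigma_n$.
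\end{proof}

\subsection{Approximation of the score and asymptotic linearity}

In this subsection and the next, $\Cc$ is a compact subset of $\F_*$. Positive constants $c$ and $C$, and the constants implied by $O(\cdot)$, are uniform over $f\in\Cc$ and may change from line to line. We write $P$ and $P_\xi$ for the distributions with densities $f$ and $f_\xi$, and $\|\cdot\|_f$ for the norm of $L^2(P)$. By continuity, $c\le\gamma(f)\le C$ on $\Cc$.

For a $C^1$ function $H$ with values in a Banach space and with integrable derivative, integration by parts gives
\begin{equation}\label{kolm}
\|Q_1[H]-Q_2[H]\|\le\|Q_1-Q_2\|_K\int\|H'\|.
\end{equation}
By \eqref{explicit}, $\|a(Q,\lambda)\|\le C/\lambda$ for all $Q$. The function $h_{Q,\lambda}$, its first two derivatives and its total variation are therefore bounded by $C/\lambda$.

\begin{Lem}\label{approx}
We have $\inf_{f\in\Cc}\|d_P\|>0$, and $\sup_{f\in\Cc}\|h_{P,\lambda}-\psi_f\|_f\to0$ as $\lambda\to0$.
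\end{Lem}

\begin{proof}
Fix $f\in\F_*$. The function $(z^2-\kappa(f))\dot f=-\psi_ff$ is integrable and $\dot f$ is locally integrable. So $\dot f$ is integrable and $f$ is bounded, which justifies \eqref{ibp} and gives $d_P=-\int v\dot f$.

We use the following fact: an odd integrable function $u$ with $\int vu=0$ vanishes almost everywhere. Indeed, all moments of $e^{-z^2}u$ are then zero, and its Fourier transform is entire. Since $\dot f\ne0$, this gives $d_P\ne0$. The first claim follows because $f\mapsto d_P$ is continuous.

We next show that $\psi_f$ lies in the closure of $\mathcal H:=\{h_a:a\perp d_P\}$ in $L^2(P)$. Let $r$ be the residual of the projection of $\psi_f$ onto that closure; it is odd. The linear form $a\mapsto P[rh_a]$ vanishes on $d_P^\perp$, so it equals $k\langle a,d_P\rangle$ for some $k\in\R$. Thus $\int v(rf+k\dot f)=0$, and the fact above yields $r=k\phi_f$, $P$-almost surely. If $k\ne0$, then $\I(f)<\infty$ and
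\[
\|r\|_f^2=P[r\psi_f]=k\{\J(f)-\kappa(f)\I(f)\}=0.
\]
So $r=0$ in all cases.

By \eqref{ibp}, $a(P,\lambda)$ attains the infimum
\[
e_\lambda(f):=\inf_{a\in\ell^2}\bigl\{\|h_{\Pi_Pa}-\psi_f\|_f^2+\lambda\|\Pi_Pa\|^2\bigr\},
\]
so that $\|h_{P,\lambda}-\psi_f\|_f^2\le e_\lambda(f)$. By the previous paragraph, $e_\lambda(f)\downarrow0$ as $\lambda\downarrow0$. For fixed $a$, the expression in braces is continuous in $f$, so $e_\lambda$ is upper semicontinuous. By Dini's theorem, the convergence is uniform on $\Cc$.
\end{proof}

Call $f$ \emph{standardized} if $P[\rho]=1/2$. For each $f$ there is a unique $s=s(f)$ such that $f^s$ is standardized, and $s(f)$ is continuous in $f$. By \eqref{scale} and the strong continuity of dilations, $f\mapsto f^{s(f)}$ is continuous on $\F_*$. It therefore maps $\Cc$ onto a compact set, and $c\le s(f)\le C$ on $\Cc$. Since our tests are invariant under increasing affine transformations, we may and do assume, in proving Propositions~\ref{main}(ii) and \ref{rank}(ii), that $\theta=0$, $\sigma=1$ and all $f\in\Cc$ are standardized.

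Put $\bar h_n:=h_{P,\lambda_n}$ and $S\n:=\sqrt n\,\Pn[\bar h_n]/\|\bar h_n\|_f$. By Lemma~\ref{approx}, $\|\bar h_n\|_f\ge c$ for large $n$. The next lemma is deterministic.

\begin{Lem}\label{lin}
For every $M>0$ there are $C$ and $n_0$ such that, if $n\ge n_0$, $f\in\Cc$, $\|\Pn-P\|_K\le M\eps_n$ and $|t|\le M\eps_n$, then
\[
|T\n(t)-S\n|+|p\n(t)-\Phi(-S\n)|\le Cn^{-1/10}\log n.
\]
\end{Lem}

\begin{proof}
Write $\eps$ and $\lambda$ for $\eps_n$ and $\lambda_n$, and take $n$ large.

\emph{Step 1: the scale and the coefficients.} Let $H$ be one of $\rho$, $v\otimes v$, $(z^2v)'$ and $v'$. Then $H'$ is bounded and integrable, and $zH'$ is bounded. By \eqref{kolm}, for $s\in[1/2,2]$,
\begin{equation}\label{two}
\bigl\|\Pn[H((\cdot-t)/s)]-P[H(\cdot/s)]\bigr\|\le C\eps,\qquad
\bigl\|P[H(\cdot/s)]-P[H]\bigr\|\le C|s-1|.
\end{equation}
The map $s\mapsto P[\rho(\cdot/s)]$ equals $1/2$ at $s=1$. Its derivative is negative and jointly continuous in $(f,s)$, hence at most $-c$ on $\Cc\times[1/2,2]$. The first bound in \eqref{two} thus shows that $\hat s$ exists and that $|\hat s-1|\le C\eps$.

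By \eqref{two} again, $A_{\hat Q}$, $b_{\hat Q}$ and $d_{\hat Q}$ are within $C\eps$ of $A_P$, $b_P$ and $d_P$. Since $\|d_P\|\ge c$, also $\|\Pi_{\hat Q}-\Pi_P\|\le C\eps$. Write $\hat a:=a(\hat Q,\lambda)$ and $a:=a(P,\lambda)$. The resolvent identity applied to \eqref{explicit} gives
\begin{equation}\label{coef}
\|\hat a-a\|\le C\eps\lambda^{-2}.
\end{equation}

\emph{Step 2: the numerator.} Expand $h_{\hat a}(X_i/\hat s)$ around $(X_i-t)/\hat s$ and average over $i$. The first-order term is $(t/\hat s)\hat Q[h_{\hat a}']$, which is zero by the constraint in \eqref{crit}. Hence
\[
\frac1n\sum_iw_i(t)=\bigl\langle\hat a,\Pn[v(\cdot/\hat s)]\bigr\rangle+O(\eps^2\lambda^{-1}).
\]
Since $v$ is odd, $P[v(\cdot/s)]=0$ for all $s$. So \eqref{kolm} gives $\|\Pn[v]\|\le C\eps$ and
\[
\|\Pn[v(\cdot/\hat s)-v]\|\le M\eps\int\|\hat s^{-1}v'(x/\hat s)-v'(x)\|\,dx\le C\eps|\hat s-1|\le C\eps^2.
\]
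Together with \eqref{coef}, this yields
\[
\frac1n\sum_iw_i(t)=\Pn[\bar h_n]+O(\eps^2\lambda^{-2}),\qquad\Pn[\bar h_n]=O(\eps\lambda^{-1}).
\]

\emph{Step 3: the denominator and the $p$-value.} By Step 1,
\[
\frac1n\sum_iw_i^2(t)=\langle\hat a,A_{\hat Q}\hat a\rangle=\|\bar h_n\|_f^2+O(\eps\lambda^{-3}),
\]
and $\eps\lambda^{-3}\to0$. Therefore
\[
T\n(t)-S\n=O(\sqrt n\,\eps^2\lambda^{-4})=O(n^{-1/10}\log n).
\]
Finally, apply the Berry--Esseen theorem to $\sum_iu_iw_i(t)$, where the $u_i$ are independent uniform signs. It gives
\[
|p\n(t)-\Phi(-T\n(t))|\le C\frac{\max_i|w_i(t)|}{(\sum_iw_i^2(t))^{1/2}}\le\frac C{\lambda\sqrt n}=Cn^{-2/5}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{main}}

Even functions have the same expectation under $P_\xi$ and $P$. For bounded odd $h$, the inequality $|\cl(u)-u|\le u^2$ gives
\begin{equation}\label{mean}
\bigl|P_\xi[h]-\xi P[h\psi_f]\bigr|\le\xi^2\gamma(f)\sup|h|.
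\end{equation}

\begin{Lem}\label{sep}
There are $c_0,\xi_0>0$ such that, for all $f\in\Cc$, $t\in\R$ and $\xi\in[0,\xi_0]$,
\[
\|P_\xi-P\|_K\le C\xi,\qquad\|P-P^t\|_K\ge c_0\min(|t|,1),\qquad\|P_\xi-P_\xi^t\|_K\ge c_0\xi.
\]
\end{Lem}

\begin{proof}
The first bound follows from $\int|f_\xi-f|\le\xi\sqrt{\gamma(f)}$.

For the second, note that $P^t$ is the translate of $P$ by $2t$. So $\|P-P^t\|_K$ is the largest $P$-mass of an interval of length $2|t|$. By compactness, there is $R$ with $P([-R,R])\ge1/2$ on $\Cc$. For $t\ne0$, that largest mass is then at least $1/(2\lceil R/|t|\rceil)$.

For the third, we may assume that $\|P_\xi-P_\xi^t\|_K\le\xi$. If $\xi_0$ is small, the first two bounds then give $|t|\le C\xi$. By Lemma~\ref{approx}, we can fix $\lambda$ so that $h:=h_{P,\lambda}$ satisfies $P[h\psi_f]\ge\gamma(f)/2$ for all $f\in\Cc$. Since $h'$ is even, $P_\xi[h']=P[h']=0$. By Taylor's formula and \eqref{mean}, for $\xi_0$ small,
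\[
P_\xi[h(\cdot-t)]=\xi P[h\psi_f]+O(\xi^2)\ge c\xi.
\]
On the other hand, $h$ is odd, so \eqref{kolm} gives
\[
2P_\xi[h(\cdot-t)]=(P_\xi-P_\xi^t)[h(\cdot-t)]\le C\|P_\xi-P_\xi^t\|_K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
For a sample from any distribution $Q$, the Dvoretzky--Kiefer--Wolfowitz inequality with Massart's constant \cite{M90} gives
\begin{equation}\label{dkw}
\rP(\|\Pn-Q\|_K>\eps_n)\le2e^{-2n\eps_n^2}=2/n^2.
\end{equation}
Reflections preserve the Kolmogorov distance, so for all $t$
\begin{equation}\label{tri}
\bigl|\,\|\Pn-\Pn^t\|_K-\|Q-Q^t\|_K\bigr|\le2\|\Pn-Q\|_K.
\end{equation}

(i) If $\alpha<2/n^2$, the test never rejects. Otherwise, let $Q=Q^\theta$. By \eqref{dkw} and \eqref{tri}, $\rP(\theta\notin\Theta\n)\le2/n^2$. If $\theta\in\Theta\n$, rejection requires $p\n(\theta)\le\alpha-2/n^2$. Now apply \eqref{exact}.

(ii) Take $c_0$ and $\xi_0$ from Lemma~\ref{sep}. Let $f_n\in\Cc$ and $\xi_n\in[0,\xi_0]$ be arbitrary sequences, and put $\mu_n:=\xi_n\sqrt{n\gamma(f_n)}$. Below, $P$, $P_\xi$ and $\bar h_n$ refer to $f_n$. By (i), the power of $\varphi_*\n$ is at most $\beta\n(\xi_n,f_n)$. It thus suffices to prove
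\begin{equation}\label{goal}
\rE\n_{0,1,\xi_n;f_n}[\varphi_*\n]\ge\Phi(\mu_n-z_\alpha)-o(1),\qquad
\beta\n(\xi_n,f_n)\le\Phi(\mu_n-z_\alpha)+o(1).
\end{equation}
We may pass to subsequences.

For the first inequality, we work on the event $\|\Pn-P_{\xi_n}\|_K\le\eps_n$, whose probability tends to one. If $c_0\xi_n>4\eps_n$, then $\Theta\n$ is empty by \eqref{tri} and Lemma~\ref{sep}, and the test rejects for large $n$.

Suppose instead that $c_0\xi_n\le4\eps_n$. Then $\|\Pn-P\|_K\le C\eps_n$. Every $t\in\Theta\n$ satisfies $\|P-P^t\|_K\le C\eps_n$, and hence $|t|\le C\eps_n$ for large $n$. Lemma~\ref{lin} gives
\[
\bar p\n\le\Phi(-S\n)+o(1),
\]
with a nonrandom remainder. Under $P_{\xi_n}$, the function $\bar h_n/\|\bar h_n\|_{f_n}$ has second moment one and is bounded by $Cn^{1/10}$. By \eqref{mean} and Lemma~\ref{approx}, its mean is
\[
\xi_n\bigl\{\sqrt{\gamma(f_n)}+o(1)+O(\xi_nn^{1/10})\bigr\}=n^{-1/2}\mu_n(1+o(1)),
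\]
which tends to zero. By Lindeberg's theorem, $S\n-\mu_n(1+o(1))$ is asymptotically standard normal. This proves the first inequality in \eqref{goal}.

The second is trivial if $\mu_n\to\infty$, so assume that $\mu_n\to\mu<\infty$ and $f_n\to f$. For $\epsilon>0$, let $B_n:=\{|\psi_{f_n}|>\epsilon\sqrt n\}$. By Markov's inequality, $\int_{B_n}f_n\to0$. It follows in turn that
\[
\int_{B_n}f\to0,\qquad\int_{B_n}\psi_f^2f\to0,\qquad\int_{B_n}\psi_{f_n}^2f_n\to0.
\]
So Lemma~\ref{array} applies to $\psi_{f_n}(X_i)/\sqrt{n\gamma(f_n)}$ under the null. The likelihood ratio $L_n$ therefore converges in distribution to $L:=\exp(\mu N-\mu^2/2)$, with $N$ standard normal. For any $k>0$, with expectations taken under the null,
\[
\beta\n(\xi_n,f_n)\le k\alpha+\rE(L_n-k)_+=k\alpha+1-\rE\min(L_n,k)\longrightarrow k\alpha+\rE(L-k)_+.
\]
For $k=\exp(\mu z_\alpha-\mu^2/2)$, the limit equals $\Phi(\mu-z_\alpha)$.

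(iii) Suppose that $\|Q-Q^{t_k}\|_K\to0$ for some sequence $t_k$. This sequence is bounded, since $\|Q-Q^t\|_K\to1$ as $|t|\to\infty$. At any limit point $t$, weak convergence gives $Q=Q^t$. An asymmetric $Q$ therefore has $\inf_t\|Q-Q^t\|_K>0$. By \eqref{tri} and the Glivenko--Cantelli theorem, almost surely $\Theta\n$ is empty and $\bar p\n=2/n^2$ for all large $n$.
\end{proof}

\subsection{Proof of Proposition \ref{rank}}

(i) The pairs $(Y_j,V_j)$ are i.i.d., and the distribution of $V_j$ has no atoms. So, almost surely, no pair is zero and no two pairs agree up to sign. Reflecting block $j$ about the centre of symmetry preserves the law of the sample. It changes $(Y_j,V_j)$ into $-(Y_j,V_j)$ and leaves the other pairs unchanged. The signs $s_j$ are therefore i.i.d.\ uniform and independent of $(R_1,\dots,R_m)$, which is a permutation of $1,\dots,m$. This proves (i).

(ii) Take $\theta=0$, $\sigma=1$ and $f$ standardized. Put
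\[
D_j:=(m\gamma(f))^{-1/2}\sum_{i\in\text{block }j}\psi_f(X_i),\qquad
\zeta_j:=\frac{s_jq_{R_j}}{\bar q},\qquad\bar q^2:=\frac1m\sum_{r=1}^mq_r^2.
\]
Then $W\n=m^{-1/2}\sum_j\zeta_j$, $\bar q\to1$ and $\rE\zeta_1^2=\rE D_1^2=1$. Moreover, $D_1$ is asymptotically standard normal.

Let $\mathbb P_m$ be the empirical distribution of the first block. With probability tending to one, $\|\mathbb P_m-P\|_K\le\eps_m$, and then $\|\mathbb P_m*\mathbb P_m-P*P\|_K\le2\eps_m$. The density $f*f$ is even, continuous and positive at zero, so $|\hat\theta_1|\le C\eps_m$ on that event. By Lemma~\ref{lin}, $Y_1=S^{(m)}+\oP(1)$. By Lemma~\ref{approx}, $\rE(S^{(m)}-D_1)^2\to0$. Hence $Y_1=D_1+\oP(1)$.

By \eqref{dkw} and P\'olya's theorem, the empirical distribution function of $|Y_1|,\dots,|Y_m|$ converges uniformly, in probability, to $(2\Phi-1)_+$. The ratio $R_1/m$ lies between its left limit and its value at $|Y_1|$. As $Y_1$ is tight, we get $q_{R_1}=|Y_1|+\oP(1)$. Since $s_1|Y_1|=Y_1$, it follows that $\zeta_1-D_1=\oP(1)$. Both $\zeta_1$ and $D_1$ are asymptotically standard normal with second moment one, so their squares are uniformly integrable. Therefore $\rE(\zeta_1-D_1)^2\to0$.

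Reflecting block $j$ changes the sign of $\zeta_j-D_j$ and leaves $\zeta_k-D_k$ unchanged for $k\ne j$. These variables are thus orthogonal, and
\[
\rE\Bigl(W\n-m^{-1/2}\sum_jD_j\Bigr)^2=\rE(\zeta_1-D_1)^2\longrightarrow0.
\]
Since $m^2/n\to1$, also $m^{-1/2}\sum_jD_j-\Delta_f\n\to0$ in quadratic mean.

(iii) The size is $\alpha$ by (i), and the critical value tends to $z_\alpha$ by (ii). By Proposition~\ref{lan}(i) and Le Cam's third lemma, $W\n$ is asymptotically $\mathcal N(\tau\sqrt{\gamma(f)},1)$ under the stated alternatives. The resulting power is optimal by \eqref{goal}. \qed

\subsection{Proof of Proposition \ref{nogo}}

We replace parts of the Gaussian tails by fine staircases. Their steep pieces carry a large amount of information, which a given test cannot use if the steps are narrow enough. In this subsection, $c$, $C$ and the constants implied by $\asymp$ are absolute.

\medskip\noindent\emph{Step 1: the densities.} For $j\ge1$, put
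\[
p_j:=\int_j^{j+1}g,\qquad M_j:=\frac1{j^6p_j},\qquad x_j:=j^3M_j.
\]
Let $j_0$ be a large absolute constant, such that $M_j\ge1$ and $x_{j+1}\ge2x_j$ for $j\ge j_0$. Take a set $\mathcal S$ of integers $j\ge j_0$ and, for $j\in\mathcal S$, integers $N_j$ with $(j+1)2^{-N_j}\le\eta$.

For $j\in\mathcal S$, divide $[j,j+1]$ into $2^{N_j}$ equal intervals. On each such interval $[l,r]$, set
\[
\tilde f(z):=g\bigl(\min\{l+M_j(z-l),\,r\}\bigr).
\]
Let $\tilde f:=g$ on the rest of $[0,\infty)$, extend it to an even function, and put $f:=\tilde f/\int\tilde f$. The function $\tilde f$ is locally absolutely continuous and unimodal. It agrees with $g$ at all division points, and $e^{-\eta}g\le\tilde f\le g$. Hence $e^{-\eta}g\le f\le e^\eta g$.

For $j\in\mathcal S$, let $E_j$ be the union of the steep pieces $[l,l+(r-l)/M_j]$ in $[j,j+1]$ and of their mirror images. Almost everywhere, $|\phi_f|\asymp jM_j$ on $E_j$, and $|\phi_f(z)|\le|z|$ outside $\bigcup_jE_j$. Also,
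\[
\int_{E_j}f\asymp p_j/M_j=x_j^{-2}.
\]
Thus $\int_{E_j}(1+z^2)\phi_f^2f\asymp j^{-2}$, and $\I(f)+\J(f)\le C$. In particular, $f\in\mathcal G_\eta$. Moreover $\I(f)\ge\int_{-1}^1z^2g$. So $\kappa(f)\le\kappa_0$ for a constant $\kappa_0$ that does not depend on $j_0$, and we take $j_0^2\ge2\kappa_0$.

It follows that $|\psi_f|\asymp x_j$ on $E_j$, and that $|\psi_f(z)|\le|z|(z^2+\kappa_0)$ elsewhere. Since the $x_j$ grow geometrically, we obtain, for $j\in\mathcal S$ and $x>0$,
\begin{equation}\label{info}
\int_{E_j}\psi_f^2f\asymp1,\qquad x^2\int_{\{|\psi_f|>x\}}f\le C,\qquad
U_f(x)\ge u(x):=c\,\#\{j\in\mathcal S:Cx_j\le x\}.
\end{equation}
The function $u$ does not depend on the $N_j$.

\medskip\noindent\emph{Step 2: a bound on the power.} Let $\varphi$ be a test based on $n$ observations, and let $\epsilon>0$. We claim that there is an integer $L=L(\varphi,\epsilon)\ge0$ with the following property. If $k\ge1$, and $N_j\ge L$ for all $j\in\mathcal S$ with $j\ge k$, then for all $\xi$
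\begin{equation}\label{blind}
\bigl|\rE\n_{0,1,\xi;f}[\varphi]-\rE\n_{0,1,0;f}[\varphi]\bigr|\le2\epsilon+C|\xi|\sqrt{nk}.
\end{equation}

Let $\mathcal D_L$ be the partition of $\R$ into dyadic intervals of length $2^{-L}$. Let $\varphi_L$ be the conditional expectation of $\varphi$, under $g^{\otimes n}$, given the cells of $\mathcal D_L$ that contain $X_1,\dots,X_n$. By martingale convergence, we can choose $L$ with $\int|\varphi-\varphi_L|g^{\otimes n}\le(2e)^{-n}\epsilon$. Since $f_\xi\le2eg$, replacing $\varphi$ by $\varphi_L$ changes each expectation in \eqref{blind} by at most $\epsilon$.

The test $\varphi_L$ uses only the grouped data. For one grouped observation, the chi-square divergence is
\[
\chi^2=\sum_{B\in\mathcal D_L}\frac{(\int_B(f_\xi-f))^2}{\int_Bf}\le\xi^2\sum_{B\in\mathcal D_L}\frac{(\int_B|\psi_f|f)^2}{\int_Bf}.
\]
By symmetry, it suffices to bound the terms of the last sum with $B\subset[j,j+1]$ and $j\ge0$.

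If $j\in\mathcal S$ and $j<k$, the term is at most $\int_B\psi_f^2f$. By \eqref{info}, these terms add up to at most $Ck$.

For any other $j$, the function $\tilde f$ is monotone on $B$ and agrees with $g$ at both endpoints of $B$. Hence
\[
\int_B|\psi_f|f\le C(j+1)^2\int_B|\dot f|\le C(j+1)^2\int_B|\dot g|\le C(j+1)^3\int_Bg.
\]
These terms add up to at most $C\int(1+|z|)^6g\le C$.

So $\chi^2\le Ck\xi^2$. The Kullback--Leibler divergence between the laws of the grouped samples is at most $n\chi^2$, and Pinsker's inequality gives \eqref{blind}.

\medskip\noindent\emph{Step 3: proof of (i).} By Step 1 and since $G(x)\le C_G(1+x^2)$ for some constant $C_G$, the integral $\int G(|\psi_f|)f$ is finite as soon as $\sum_{j\in\mathcal S}G(Cx_j)x_j^{-2}<\infty$. As $G(x)=o(x^2)$, we can fix an infinite set $\mathcal S$ for which this series converges. Then $u(x)\to\infty$, and so
\[
k_n:=1+u(\sqrt n)^{1/2}\longrightarrow\infty.
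\]
For each $j\in\mathcal S$, only finitely many $n$ satisfy $k_n\le j$. Choose $N_j$ as in Step 1 and at least as large as $L(\varphi\n,1/n)$ for all these $n$. This defines $f$.

By \eqref{info}, condition \eqref{levy} holds and $U_f(x)\to\infty$. By Proposition~\ref{lan}(i), the family of $f$ is LAN at a rate $\delta_n$ with $n\delta_n^2U_f(1/\delta_n)\to1$. For large $n$ we thus have $1/\delta_n\ge\sqrt n$, and hence $n\delta_n^2\le2/u(\sqrt n)$. Now \eqref{blind} gives
\[
\bigl|\rE\n_{0,1,\tau\delta_n;f}[\varphi\n]-\rE\n_{0,1,0;f}[\varphi\n]\bigr|\le\frac2n+C|\tau|\Bigl(\frac{k_n}{u(\sqrt n)}\Bigr)^{1/2}\longrightarrow0.
\]

\medskip\noindent\emph{Step 4: proof of (ii).} Let $\mathcal S$ be finite, and take all $N_j\ge L(\varphi,\epsilon)$. By Step 1, $c\,\#\mathcal S\le\gamma(f)<\infty$. With $k=1$ and $\xi=\tau/\sqrt{n\gamma(f)}$, the right-hand side of \eqref{blind} is at most $2\epsilon+C|\tau|(\#\mathcal S)^{-1/2}$. This can be made arbitrarily small. \qed

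\end{document}
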